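\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

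\title[The price of an unknown normal fan]{The price of an unknown normal fan in learning polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the estimation of a well-rounded polytope in $\R^d$ with $n$ prescribed facet directions from $m$ noisy values of its support function in uniformly random directions. With unlimited computation the mean squared error is at most of order $n/m$, up to logarithms. Dostert and Jochemko gave an efficient estimator for a known normal fan and asked for an algorithm that selects the fan from the data. We show that in fixed dimension the best error attainable in polynomial time is $n^{d/4+O(1)}/m$, where the $O(1)$ term lies between $-1/2$ and $1$. The upper bound is unconditional. The lower bound follows from the hypergraphic planted clique conjecture, and it holds unconditionally for statistical query algorithms. In this sense no efficient selection rule is statistically optimal for $d\geq 7$, whereas the rate $n/m$ is attained, up to a logarithm, for $d\leq 3$. We also show that for polytopes with $k$ vertices the rate $k/m$ is attainable in polynomial time, up to logarithms, in every fixed dimension.
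\end{abstract}

\maketitle

\section{Introduction}

Several measuring devices in tomography and robotics report the position of a supporting hyperplane of an unknown convex object. Recovering the object from such readings is a classical problem, going back to Prince and Willsky~\cite{PW}. A reconstruction method should use the data efficiently, and it should be computable. In this article we show that for polytopes described by their facets these two requirements conflict, and we determine the size of the conflict.

Let $h_P(\bu)=\max_{\ba\in P}\ip{\ba}{\bu}$ be the support function of a convex body $P\subset\R^d$. We observe
\begin{equation}\label{eq:model}
(\bu^{(i)},y^{(i)}),\qquad y^{(i)}=h_P(\bu^{(i)})+\varepsilon^{(i)},\qquad i=1,\ldots,m,
\end{equation}
where the directions $\bu^{(i)}$ are drawn from the uniform probability measure $\mu$ on $\Sph$, the errors $\varepsilon^{(i)}$ are standard normal, and all of them are independent. An estimate $\hat P$ is judged by the loss
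\[
L(\hat P,P)=\int_{\Sph}(h_{\hat P}-h_P)^2\,d\mu .
\]

Gardner, Kiderlen and Milanfar~\cite{GKM} proved convergence rates for least squares over all convex bodies, and Guntuboyina~\cite{Gun} found the minimax rate $m^{-4/(d+3)}$. As this rate is slow, it is natural to restrict $P$ to a family with few parameters. Soh and Chandrasekaran~\cite{SC} studied, among other families, polytopes with $k$ vertices. Dostert and Jochemko~\cite{DJ} studied polytopes with $n$ prescribed facet directions. In fixed dimension, least squares over a fine net of these families has loss at most of order $k/m$ and $n/m$, up to logarithms, but the optimization problems are not convex.

Dostert and Jochemko showed that the second problem becomes a convex quadratic program once a simplicial normal fan, or equivalently a deformation cone~\cite{McM73}, is fixed. They also showed that the wrong cone can lead to a poor reconstruction, and they asked for an algorithm that selects a suitable cone from the data~\cite[Section~6]{DJ}.

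\subsubsection*{Main contributions}
We answer this question for the model~\eqref{eq:model} by an algorithm and a nearly matching lower bound. The dimension is fixed, and the polytopes lie between two fixed concentric balls. Let $e_d$ be the infimum of all $e$ such that a polynomial-time estimator, given the $n$ facet directions but not the normal fan, has loss $O(n^e(\log m)^{O(1)}/m)$ with probability at least $9/10$. Without the restriction on the running time the exponent $1$ is attainable (Proposition~\ref{prop:benchmark}). We prove that for $d\geq7$
\begin{equation}\label{eq:main}
\frac12\left\lfloor\frac{d-1}{2}\right\rfloor\ \leq\ e_d\ \leq\ \frac12\left\lfloor\frac d2\right\rfloor+1 ,
\end{equation}
where the first inequality assumes the hypergraphic planted clique conjecture. By the Upper Bound Theorem~\cite{McM70}, the largest possible number of cones in the normal fan is of order $n^{\lfloor d/2\rfloor}$. So the error of the best efficient method is governed by the square root of the size of the fan, and not by the number of parameters.

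The upper bound (Theorem~\ref{thm:upper}) is attained by a polytope with the prescribed facet directions, and the algorithm therefore selects a deformation cone. It starts inside the unknown polytope and pushes a facet outwards whenever the data certify that this is safe. For $d\leq 3$, the case of most applications, a simpler rule has loss $O(n\log m/m)$.

The lower bound (Theorem~\ref{thm:hpc}) applies to all polynomial-time estimators, whatever they output. In particular, it applies to every efficient rule that selects a cone and then solves the quadratic program of~\cite{DJ}. For statistical query algorithms we prove the same bound without any conjecture (Theorem~\ref{thm:sq}). If the facet directions are not given, the ordinary planted clique conjecture already implies a polynomial gap for $d\geq13$ (Theorem~\ref{thm:pc}).

Finally, the gap is specific to facets. We give a polynomial-time estimator with loss $O(k\log^2m/m)$ for all polytopes with $k$ vertices, in every fixed dimension and without knowledge of $k$ (Theorem~\ref{thm:vertices}).

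\subsubsection*{Related work}
Cai, Guntuboyina and Wei~\cite{CGW} obtained nearly parametric rates for polygons. Kur, Rakhlin and Guntuboyina~\cite{KRG} showed that least squares over all convex bodies is suboptimal for $d\geq6$. For convex regression, Kur and Putterman~\cite{KP} then found a polynomial-time estimator that is minimax optimal up to logarithms. It adapts to piecewise affine functions, and its analysis pays once for every simplex of a triangulation. In our setting this count is $n^{\lfloor d/2\rfloor}$ or $k^{\lfloor d/2\rfloor}$. Theorems~\ref{thm:upper} and~\ref{thm:vertices} reduce these quantities to $n^{d/4+1}$ and $k$. We are not aware of an earlier gap between statistical and computational rates for convex set estimation in fixed dimension.

A different line of work lets the dimension grow. It includes max-affine regression under separation assumptions~\cite{GPGR,Zhou} and the learning of positive combinations of ReLUs, that is, of zonotopes~\cite{DDWZ,Zheng}. The aim there is a polynomial bound rather than the optimal dependence on the number of vertices or facets.

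We use several known ideas. Bounding a convex function from above by averages and from below by extrapolation is the basis of~\cite{Dum} and~\cite{CGW}. Tests on all simplices are used in~\cite{KP}. Proposition~\ref{prop:outer} rests on a computation with Macbeath regions in the manner of~\cite{BL}. Planted clique reductions were brought to statistics by Berthet and Rigollet~\cite{BR}. The passage from a planted clique to a Gaussian array with a raised block is due to~\cite{MW,BBH} for matrices and to~\cite{ZX,LZ} for tensors, and the statistical query argument follows~\cite{FGRVX}. What is new in the lower bound is the realization of such an array by a polytope with few facets, observed in uniformly random directions.

\subsubsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and records the statistical benchmark. Section~\ref{sec:structure} develops inner and outer bounds for the unknown polytope. Section~\ref{sec:algorithms} contains the estimators and their rates, and Section~\ref{sec:limitations} the lower bounds. Section~\ref{sec:conclusion} lists what remains open.

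\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Polytopes with fixed facet directions}
We write $|\cdot|$ for the Euclidean norm, $B$ for the unit ball and $t_+=\max\{t,0\}$. We fix $d\geq2$ and $R\geq1$. The letters $C$ and $c$ denote positive constants that depend only on $d$ and $R$ and may change from line to line. We assume that $m\geq C$. Any other fixed noise level reduces to~\eqref{eq:model} by rescaling, which only changes $R$.

For positively spanning unit vectors $V=\{\bv_1,\ldots,\bv_n\}$ and $\bb\in\R^n$ let
\[
P(\bb)=\{\ba\in\R^d\colon \ip{\ba}{\bv_j}\leq b_j\text{ for all }j\in[n]\}.
\]
As in~\cite{DJ}, inequalities may be redundant. We denote by $\K_R(V)$ the set of all $P=P(\bb)$ with $R^{-1}B\subseteq P\subseteq RB$, and by $\K_R(n)$ the union of these sets over all $V$ with at most $n$ elements. The \textbf{support numbers} $h_j=h_P(\bv_j)$ of $P\in\K_R(V)$ lie in $[R^{-1},R]$, and $P=P(h_1,\ldots,h_n)$.

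The support function of a polytope is linear on each cone of its normal fan. Let $N(P)$ be the least number of $d$-dimensional simplicial cones that cover $\R^d$ and on each of which $h_P$ is linear. Let $\Omega=[-1,1]^d$.

\begin{lemma}\label{lem:triangulation}
The cube $\Omega$ is a union of at most $CN(P)$ simplices of dimension $d$, on each of which $h_P=\ip{\ba}{\cdot}$ for a vertex $\ba$ of $P$. If $P\in\K_R(n)$, then $N(P)\leq Cn^{\lfloor d/2\rfloor}$.
\end{lemma}
\begin{proof}
A simplicial cone meets $\Omega$ in a polytope with at most $3d$ facets, which has a triangulation with at most $C$ simplices. For the second claim, a small generic displacement of the facets of $P$ gives a simple polytope whose normal fan refines that of $P$. It has at most $Cn^{\lfloor d/2\rfloor}$ vertices by the Upper Bound Theorem~\cite{McM70}.
\end{proof}

A \textbf{polynomial-time estimator} is a randomized algorithm that runs in time polynomial in $n$ and $m$, with an exponent that may depend on $d$. It returns a body whose support function can be evaluated within the same time. As is customary for average-case reductions~\cite{BBH}, we allow algorithms to compute with real numbers and to draw Gaussian and uniform random variables. See~\cite{MW} for a treatment of discretization.

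\subsection{Concentration}
We use Bernstein's inequality in the following form.

\begin{lemma}\label{lem:bernstein}
Let $\xi_1,\ldots,\xi_m$ be independent copies of a random variable $\xi$. Suppose that $|\xi|\leq C(1+|\varepsilon|)g$, where $\varepsilon$ is standard normal and $g$ is independent of $\varepsilon$ with $0\leq g\leq C$. Then, with probability at least $1-2e^{-t}$,
\[
\Bigl|\frac1m\sum_{i=1}^m\xi_i-\E\xi\Bigr|\leq C\Bigl(\sqrt{\frac{t\,\E g^2}{m}}+\frac tm\Bigr).
\]
\end{lemma}
\begin{proof}
We have $\E|\xi|^q\leq q!\,C^q\,\E g^2$ for all integers $q\geq2$, so~\cite[Theorem~2.10]{BLM} applies to $\xi$ and to $-\xi$.
\end{proof}

The following standard bound is our benchmark.

\begin{proposition}\label{prop:benchmark}
There is an estimator that satisfies $L(\hat P,P)\leq Cn\log m/m$ with probability at least $1-1/m$ for every $P\in\K_R(n)$.
\end{proposition}
\begin{proof}
The polar of $P$ has at most $n$ vertices and also lies between $R^{-1}B$ and $RB$. Round these vertices to $m^{-1}\Z^d$ and take the polar again. This changes $h_P$ by at most $C/m$ on $\Sph$, and it produces at most $m^{Cn}$ different polytopes $P'$, all contained in $2RB$. Let $\hat P$ minimize the sum of squared residuals among them. With $g=h_{P'}-h_P$, it minimizes
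\[
\frac1m\sum_{i=1}^m\bigl(g(\bu^{(i)})^2-2\varepsilon^{(i)}g(\bu^{(i)})\bigr).
\]
By Lemma~\ref{lem:bernstein} and a union bound, with probability at least $1-1/m$ this quantity differs from $L(P',P)$ by at most $\frac12L(P',P)+Cn\log m/m$ for all $P'$. Comparing $\hat P$ with the rounding of $P$ proves the claim.
\end{proof}

\subsection{Moving the data into a ball}
Let $\nu$ be the uniform probability measure on $(\sqrt d+1)B$. This ball contains $\Omega+B$. We multiply each observation $(\bu^{(i)},y^{(i)})$ by an independent random radius, chosen so that the result $(\bx^{(i)},Y^{(i)})$ satisfies
\[
\bx^{(i)}\sim\nu,\qquad Y^{(i)}=h_P(\bx^{(i)})+|\bx^{(i)}|\,\varepsilon^{(i)}.
\]
We put $\|g\|^2=\int_\Omega g^2\,d\nu$. Since $B\subseteq\Omega$ and support functions are positively homogeneous,
\begin{equation}\label{eq:norms}
L(P',P)\leq C\|h_{P'}-h_P\|^2 .
\end{equation}

\section{Structural results}\label{sec:structure}

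In this section and the next, $h=h_P$ denotes the support function of the unknown polytope.

\subsection{Certificates for the support numbers}
Let $P\in\K_R(V)$. For $j\in[n]$ we define
\[
\partial_jh(\bx)=h(\bx+\bv_j)-h(\bx).
\]
Let $\bb\in[R^{-1},R+1]^n$. By linear programming duality, for every $\bx$ there is a vector $\lambda\in\R^n_{\geq0}$ with
\begin{equation}\label{eq:dual}
\sum_j\lambda_j\bv_j=\bx,\qquad\sum_j\lambda_jb_j=h_{P(\bb)}(\bx).
\end{equation}
Let $\lambda(\bb,\bx)$ be the lexicographically smallest one. For generic $\bb$ it is the coordinate vector of $\bx$ in the normal fan of $P(\bb)$, that is, a row of the design matrix of~\cite{DJ}.

The next lemma says that $\partial_jh$ never exceeds the $j$-th support number. It also says that wherever $P(\bb)$ is too small, some $\partial_jh$ exceeds $b_j$, and that the normal fan of $P(\bb)$ tells us which $j$ to look at. The normal fan of $P$ is not needed.

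\begin{lemma}\label{lem:certificate}
Let $\bx\in\Omega$ and $\bb\in[R^{-1},R+1]^n$.
\begin{itemize}
\item[(i)] If $\ba\in P$ and $\ip{\ba}{\bx}=h(\bx)$, then $\ip{\ba}{\bv_j}\leq\partial_jh(\bx)\leq h_j$ for all $j$.
\item[(ii)] We have $0\leq h_{P(\bb)}(\bx)\leq C$ and $\sum_j\lambda_j(\bb,\bx)\leq C$.
\item[(iii)] We have $\sum_j\lambda_j(\bb,\bx)\bigl(\partial_jh(\bx)-b_j\bigr)\geq h(\bx)-h_{P(\bb)}(\bx)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from $\ip{\ba}{\bx+\bv_j}\leq h(\bx+\bv_j)\leq h(\bx)+h(\bv_j)$. Since $0<b_j\leq R(R+1)h_j$, we have $\mathbf 0\in P(\bb)\subseteq R(R+1)P$. Moreover $\sum_j\lambda_j\leq R\sum_j\lambda_jb_j=Rh_{P(\bb)}(\bx)$, which gives (ii). For (iii), multiply the first inequality in (i) by $\lambda_j$, sum over $j$ and use~\eqref{eq:dual}.
\end{proof}

Averages of $\partial_jh$ can be estimated without bias. For a bounded function $\varphi\geq0$ that vanishes outside $\Omega$ let
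\[
T_j(\varphi)=\frac1m\sum_{i=1}^mY^{(i)}\bigl(\varphi(\bx^{(i)}-\bv_j)-\varphi(\bx^{(i)})\bigr).
\]
As $\nu$ has constant density on $\Omega+B$,
\begin{equation}\label{eq:unbiased}
\E\,T_j(\varphi)=\int\varphi\,\partial_jh\,d\nu,\qquad
\int\bigl(\varphi(\bx-\bv_j)+\varphi(\bx)\bigr)^2d\nu(\bx)\leq4\|\varphi\|^2 .
\end{equation}
No regularity of $\varphi$ is required here.

\subsection{An outer approximation}
Let $\mathcal S$ be the family of index sets $\{i\colon\bx^{(i)}\in D\}$, where $D$ is an intersection of $d+1$ closed halfspaces. It has at most $Cm^{d(d+1)}$ members and can be listed in polynomial time. For a large constant $C_1$ we define the polytope
\[
\hat K=\Bigl\{\ba\in[-R,R]^d\colon\sum_{i\in S}\bigl(\ip{\ba}{\bx^{(i)}}-Y^{(i)}\bigr)\leq C_1\sqrt{|S|\log m}\ \text{ for all }S\in\mathcal S\Bigr\}.
\]

\begin{lemma}\label{lem:outer}
There is a constant $C_2\geq1$ such that the following holds for $\omega=C_2\log m/m$ and every polytope $P\subseteq RB$. With probability at least $1-2/m$ we have $P\subseteq\hat K$ and
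\begin{equation}\label{eq:levelset}
t^2\,\nu\{\bx\in\Omega\colon\ip{\ba}{\bx}-h(\bx)\geq t\}\leq\omega\qquad\text{for all }\ba\in\hat K,\ t>0 .
\end{equation}
\end{lemma}
\begin{proof}
Condition on the points $\bx^{(i)}$. The Gaussian tail bound and a union bound show that, with probability at least $1-1/m$,
\begin{equation}\label{eq:noise}
\Bigl|\sum_{i\in S}\bigl(Y^{(i)}-h(\bx^{(i)})\bigr)\Bigr|\leq C_1\sqrt{|S|\log m}\qquad\text{for all }S\in\mathcal S .
\end{equation}
Let $\nu_m$ be the empirical measure of the points. For a class of sets with shatter function $\Pi$, the relative Vapnik--Chervonenkis inequality~\cite{AST} states that $\nu(D)-\nu_m(D)\leq\epsilon\sqrt{\nu(D)}$ for all $D$ in the class, except with probability $4\Pi(2m)e^{-m\epsilon^2/4}$. So with probability at least $1-1/m$, every simplex $D$ with $\nu(D)\geq C\log m/m$ contains at least $m\nu(D)/2$ of the points. We assume both events.

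If $\ba\in P$, then $\ip{\ba}{\cdot}\leq h$, and~\eqref{eq:noise} gives $\ba\in\hat K$. Now let $\ba\in\hat K$ and let $E$ be the set in~\eqref{eq:levelset}. We may assume that $\nu(E)>0$, and then $t\leq C$. The set $E$ is convex, so a simplex $D\subseteq E$ of maximal volume satisfies $\nu(D)\geq d^{-d}\nu(E)$. If $\nu(D)<C\log m/m$ we are done. Otherwise let $S$ index the points in $D$. The definition of $\hat K$ and~\eqref{eq:noise} give $t|S|\leq2C_1\sqrt{|S|\log m}$. Hence $t^2m\nu(D)/2\leq t^2|S|\leq4C_1^2\log m$.
\end{proof}

\begin{proposition}\label{prop:outer}
On the event of Lemma~\ref{lem:outer}, the function $U=h_{\hat K}$ satisfies $U\geq h$ and
\[
\|U-h\|^2\leq CN(P)\frac{(\log m)^{d+1}}{m}.
\]
\end{proposition}
\begin{proof}
Let $D$ be one of the simplices of Lemma~\ref{lem:triangulation}, with barycentric coordinates $\beta_0,\ldots,\beta_d$. By symmetry it suffices to integrate over the interior points $\bx$ of $D$ at which $\beta_0$ is the largest coordinate. Let $M(\bx)$ be the parallelotope of all points whose $l$-th coordinate differs from $\beta_l$ by at most $\beta_l/d$, for $l=1,\ldots,d$. Their $0$-th coordinate differs from $\beta_0$ by at most $\beta_0$. Thus $M(\bx)\subseteq D$, and $\nu(M(\bx))=c\,\nu(D)\beta_1\cdots\beta_d$.

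Let $t=U(\bx)-h(\bx)$ and choose $\ba\in\hat K$ with $\ip{\ba}{\bx}=U(\bx)$. The function $\ip{\ba}{\cdot}-h$ is linear on $M(\bx)$, which is symmetric about $\bx$. It is therefore at least $t$ on half of $M(\bx)$, and~\eqref{eq:levelset} gives $t^2\leq2\omega/\nu(M(\bx))$. Also $t^2\leq C$. With $\gamma=1-1/\log m$ we obtain
\[
t^2\leq C\Bigl(\frac{\omega}{\nu(D)\beta_1\cdots\beta_d}\Bigr)^{\gamma}.
\]
We have $d\nu=d!\,\nu(D)\,d\beta_1\cdots d\beta_d$ on $D$, and $\int_0^1\beta^{-\gamma}d\beta=\log m$. Hence the integral of $t^2$ is at most $C\omega^\gamma(\log m)^d$. Finally $\omega^\gamma\leq e\,\omega$ because $\omega\geq1/m$. Summing over the simplices proves the claim.
\end{proof}

\section{Algorithms and convergence rates}\label{sec:algorithms}

\subsection{Fixed facet directions}
Our main upper bound is the following.

\begin{theorem}\label{thm:upper}
There is a polynomial-time estimator which, given $V$ with $n=|V|\leq m$ and a number $N$, returns a polytope $\hat P=P(\bb)$ with facet directions $V$ and has the following property. For every $P\in\K_R(V)$ with $N(P)\leq N$, with probability at least $1-C/m$,
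\[
L(\hat P,P)\leq\frac Cm\cdot
\begin{cases}
N\log m&\text{if }N\leq n^2,\\
n\sqrt N\,(\log m)^{d+1}&\text{if }N>n^2.
\end{cases}
\]
\end{theorem}

The estimator for the first case does not use $N$, and its bound $CN(P)\log m/m$ holds for all $P\in\K_R(V)$. Together with Lemma~\ref{lem:triangulation} this gives the upper bound in~\eqref{eq:main} and the rate in low dimensions.

\begin{corollary}\label{cor:upper}
On $\K_R(V)$ one can attain in polynomial time, with probability at least $1-C/m$, the loss $Cn\log m/m$ if $d\leq3$, and the loss $Cn^{\lfloor d/2\rfloor/2+1}(\log m)^{d+1}/m$ if $d\geq4$.
\end{corollary}

In the first case of the theorem, every facet is placed at the best lower confidence bound that a single simplex provides.

\begin{proof}[Proof of Theorem~\ref{thm:upper} for $N\leq n^2$]
Let $\mathcal D$ be the set of simplices $D\subseteq\Omega$ with vertices in $m^{-1}\Z^d$ and $\nu(D)\geq\log m/m$. By Lemma~\ref{lem:bernstein}, \eqref{eq:unbiased} and a union bound, with probability at least $1-1/m$,
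\[
\Bigl|\frac{T_j(\one_D)}{\nu(D)}-\frac1{\nu(D)}\int_D\partial_jh\,d\nu\Bigr|\leq r_D:=C\sqrt{\frac{\log m}{m\,\nu(D)}}
\]
for all $D\in\mathcal D$ and $j\in[n]$. We return $P(\bb)$ for
\[
b_j=\max\Bigl\{\frac1R,\ \max_{D\in\mathcal D}\Bigl(\frac{T_j(\one_D)}{\nu(D)}-r_D\Bigr)\Bigr\}.
\]
By Lemma~\ref{lem:certificate}(i) we have $b_j\leq h_j$, so $R^{-1}B\subseteq P(\bb)\subseteq P$.

Let $D$ be a simplex from Lemma~\ref{lem:triangulation}, with $h=\ip{\ba}{\cdot}$ on $D$, and let $C'$ be a large constant. If $\nu(D)\leq C'\log m/m$, then $D$ contributes at most $C\log m/m$ to $\|h-h_{P(\bb)}\|^2$. Otherwise shrink $D$ by the factor $1/2$ about its centroid and round the vertices to $m^{-1}\Z^d$. All heights of $D$ are at least $c\nu(D)$, so rounding changes barycentric coordinates by at most $C/(m\nu(D))$. For large $C'$ we thus obtain $D'\in\mathcal D$ with $D'\subseteq D$ and $\nu(D')\geq4^{-d}\nu(D)$.

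By Lemma~\ref{lem:certificate}(i), $\ip{\ba}{\bv_j}\leq b_j+2r_{D'}$ for all $j$. Hence $\ba\in(1+2Rr_{D'})P(\bb)$, and $0\leq h-h_{P(\bb)}\leq Cr_{D'}$ on $D$. Again $D$ contributes at most $C\log m/m$. We conclude by summing over $D$ and using~\eqref{eq:norms}.
\end{proof}

To do better than $N$, a certificate must combine evidence from many cones, each of which is too small to be informative. We use the outer approximation only to decide where to look. After changing constants we may assume that we have two independent samples of size $m$. The first is used for $U=h_{\hat K}$, and the second for the statistics below.

Let $\mathcal B$ be the set of all $\bb\in[R^{-1},R+1]^n$ with coordinates in $R^{-1}+m^{-1}\Z$. For $\bb\in\mathcal B$ and $j\in[n]$ define
\[
w_\bb=\bigl(U-h_{P(\bb)}\bigr)_+\one_\Omega,\qquad\varphi_{\bb,j}=w_\bb\,\lambda_j(\bb,\cdot).
\]
For a parameter $0<\theta\leq1$ the \textbf{score} of the $j$-th facet is
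\[
S_j(\bb)=T_j(\varphi_{\bb,j})-\frac1m\sum_{i=1}^m\Bigl(b_j\varphi_{\bb,j}(\bx^{(i)})+\theta\varphi_{\bb,j}(\bx^{(i)})^2\Bigr).
\]
The estimator is Algorithm~\ref{alg:push}. The constants $\theta_0$ and $C_3$ are chosen in the proof. If $\hat K$ is empty, we return the starting polytope.

\begin{algorithm}[ht]
\caption{Pushing the facets outwards}\label{alg:push}
\begin{algorithmic}[1]
\REQUIRE $V$, $R$, a number $N>n^2$, two samples of size $m$
\ENSURE a polytope with facet directions $V$
\STATE compute $\hat K$ from the first sample
\STATE $\theta\leftarrow\theta_0\,n/\sqrt N$, \quad $\tau\leftarrow C_3\,n\log m/(\theta m)$
\STATE $\bb\leftarrow(R^{-1},\ldots,R^{-1})$
\WHILE{there is a $j$ with $b_j<R$ and $S_j(\bb)>\tau$}
\STATE $b_j\leftarrow b_j+1/m$
\ENDWHILE
\RETURN $P(\bb)$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper} for $N>n^2$]
The loop is executed at most $n(Rm+1)$ times. A score requires $2m$ evaluations of $U$, $h_{P(\bb)}$ and $\lambda(\bb,\cdot)$, each of which is found by linear programming. So the running time is polynomial.

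We fix a first sample for which the event of Lemma~\ref{lem:outer} holds. The functions $\varphi_{\bb,j}$ are then deterministic, and they are bounded by $C$ by Lemma~\ref{lem:certificate}(ii). Put
\[
Z_j(\bb)=\int\varphi_{\bb,j}\,(\partial_jh-b_j)\,d\nu .
\]
By~\eqref{eq:unbiased}, $\E S_j(\bb)=Z_j(\bb)-\theta\|\varphi_{\bb,j}\|^2$. There are at most $m^{Cn}$ pairs $(\bb,j)$. By Lemma~\ref{lem:bernstein}, with probability at least $1-1/m$ all of them satisfy
\[
|S_j(\bb)-\E S_j(\bb)|\leq C\|\varphi_{\bb,j}\|\sqrt{\frac{n\log m}m}+C\,\frac{n\log m}{m}\leq\theta\|\varphi_{\bb,j}\|^2+\tau ,
\]
provided that $C_3$ is large enough. On this event
\begin{equation}\label{eq:sandwich}
Z_j(\bb)-2\theta\|\varphi_{\bb,j}\|^2-\tau\ \leq\ S_j(\bb)\ \leq\ Z_j(\bb)+\tau .
\end{equation}

Whenever $b_j$ is increased, \eqref{eq:sandwich} gives $Z_j(\bb)>0$, and so $b_j<h_j$ by Lemma~\ref{lem:certificate}(i). From now on let $\bb$ be the final vector, and let $f=h-h_{P(\bb)}$. We have shown that $b_j\leq h_j+1/m$ for all $j$. Hence $P(\bb)\subseteq(1+R/m)P$, and $f\geq-C/m$ on $\Omega$. As $U\geq h$, we have
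\begin{equation}\label{eq:weight}
f_+\leq w_\bb\leq(U-h)+|f|\qquad\text{on }\Omega .
\end{equation}
The first inequality and the bound $w_\bb\leq C$ yield
\begin{equation}\label{eq:l2l1}
\|f\|^2\leq\int w_\bb f\,d\nu+\frac Cm .
\end{equation}

For each $j$, either $S_j(\bb)\leq\tau$, or $b_j\geq R\geq h_j$ and thus $Z_j(\bb)\leq0$. In both cases $Z_j(\bb)\leq2\theta\|\varphi_{\bb,j}\|^2+2\tau$, in the first by~\eqref{eq:sandwich}. Parts (iii) and (ii) of Lemma~\ref{lem:certificate} now give
\[
\int w_\bb f\,d\nu\leq\sum_jZ_j(\bb)\leq2\theta\int w_\bb^2\sum_j\lambda_j(\bb,\cdot)^2\,d\nu+2n\tau\leq C\theta\|w_\bb\|^2+2n\tau .
\]
Combining this with~\eqref{eq:weight} and~\eqref{eq:l2l1}, we obtain
\[
\|f\|^2\leq C_4\theta\bigl(\|U-h\|^2+\|f\|^2\bigr)+2n\tau+\frac Cm
\]
with a constant $C_4\geq1$ that does not depend on $\theta$. We choose $\theta_0=1/(2C_4)$. Then $\theta\leq\theta_0$, so the term $\|f\|^2$ on the right can be absorbed. By Proposition~\ref{prop:outer},
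\[
\|f\|^2\leq\frac Cm\Bigl(\theta N(\log m)^{d+1}+\frac{n^2\log m}{\theta}\Bigr)\leq C\,\frac{n\sqrt N(\log m)^{d+1}}{m}.
\]
The claim follows from~\eqref{eq:norms}.
\end{proof}

\subsection{Few vertices}
The normal fan of a polytope with $k$ vertices can also have on the order of $k^{\lfloor d/2\rfloor}$ cones. Here, however, the size of the fan does not enter the rate.

\begin{theorem}\label{thm:vertices}
There is a polynomial-time estimator that satisfies
\[
L(\hat P,P)\leq C\,\frac{k\log^2m}{m}
\]
with probability at least $1-2/m$, for every $k$ and every polytope $P\subseteq RB$ with at most $k$ vertices.
\end{theorem}
\begin{proof}
We assume the event of Lemma~\ref{lem:outer}. Let $\ba\in\hat K$, and suppose that the concave function $\ip{\ba}{\cdot}-h$ has maximum $t>0$ on $\Omega$. The set where it is at least $t/2$ contains a copy, scaled by $1/2$, of the set where it is nonnegative. So~\eqref{eq:levelset} gives
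\begin{equation}\label{eq:valid}
\|(\ip{\ba}{\cdot}-h)_+\|^2\leq\omega':=2^{d+2}\omega\qquad\text{for all }\ba\in\hat K .
\end{equation}

Let $A$ contain one point of $\hat K$ from each cube of the grid $m^{-1}\Z^d$ that meets $\hat K$. We select points of $A$ as in the greedy algorithm for set cover, starting with an arbitrary one. Let $g$ be the support function of the points selected so far. Find $\ba\in A$ for which $\Gamma=\|(\ell-g)_+\|^2$ is largest, where $\ell=\ip{\ba}{\cdot}$. If $\Gamma>4\omega'$, select $\ba$ and repeat. Otherwise return the convex hull of the selected points. No point is selected twice, and $\Gamma$ is a sum of integrals of quadratic functions over polytopes. So the running time is polynomial.

Let $G=\|(h-g)_+\|^2$. The function $h$ is the maximum of $k$ linear functions, and every vertex of $P$ is within $C/m$ of $A$. Therefore
\begin{equation}\label{eq:greedy}
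G\leq k\bigl(2\Gamma+C/m^2\bigr).
\end{equation}
Selecting $\ba$ lowers $(h-g)_+$ by the function $\zeta=(\min\{\ell,h\}-g)_+$, and so it lowers $G$ by at least $\|\zeta\|^2$. We have $(\ell-g)_+\leq\zeta+(\ell-h)_+$, and~\eqref{eq:valid} gives $\|\zeta\|^2\geq(\sqrt\Gamma-\sqrt{\omega'})^2\geq\Gamma/4$. Thus $G>\omega'$ before each selection, and by~\eqref{eq:greedy} each selection multiplies $G$ by at most $1-1/(12k)$. Since $G\leq C$ at the start, at most $Ck\log m$ points are selected.

At the end $G\leq Ck\omega'$ by~\eqref{eq:greedy}, and $\|(g-h)_+\|^2\leq Ck\omega'\log m$ by~\eqref{eq:valid}. The claim follows from~\eqref{eq:norms}.
\end{proof}

\section{Limitations of efficient algorithms}\label{sec:limitations}

We now show that the exponent $d/4$ in Corollary~\ref{cor:upper} cannot be improved. Consider the random $p$-uniform hypergraph on $r$ vertices in which the hyperedges are present independently with probability $1/2$. To \textbf{plant a clique} of size $q$, choose $q$ vertices uniformly at random and add all hyperedges among them. We use the following conjecture; see~\cite{ZX,BB,LZ} for its history and the evidence for it.

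\begin{quote}
$\mathrm{HPC}_p$: Let $0<\delta<1/2$. No randomized polynomial-time test decides whether a clique of size $\lceil r^{1/2-\delta}\rceil$ has been planted, with the sum of its two error probabilities at most $1/3$ for all large $r$.
\end{quote}

The case $p=2$ is the planted clique conjecture. For $d\geq7$ and $p=\lfloor(d-1)/2\rfloor$ we construct in Section~\ref{subsec:prisms} explicit sets $V_s$, $s\geq3$, of $n=2ps+2(d-2p)$ facet directions. In the following three theorems we fix $0<\delta<1/2$ and an integer $M\geq3d$, and the number of observations is $m=n^M$.

\begin{theorem}\label{thm:hpc}
Let $d\geq7$ and $p=\lfloor(d-1)/2\rfloor$, and assume $\mathrm{HPC}_p$. Then no polynomial-time estimator satisfies
\begin{equation}\label{eq:goal}
\mathbb P\Bigl(L(\hat P,P)\leq\frac{n^{p/2-\delta}}{m}\Bigr)\geq\frac9{10}\qquad\text{for all }P\in\K_d(V_s)
\end{equation}
for all large $s$.
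\end{theorem}

\begin{theorem}\label{thm:pc}
Let $d\geq13$ and $p'=\lfloor(d-1)/4\rfloor$, and assume $\mathrm{HPC}_2$. Then no polynomial-time estimator satisfies $L(\hat P,P)\leq n^{2p'/(p'+2)-\delta}/m$ with probability at least $9/10$ for all large $n$ and all $P\in\K_d(n)$.
\end{theorem}

The exponent $2p'/(p'+2)$ is at least $6/5$, and it tends to $2$ as $d$ grows.

A \textbf{statistical query algorithm} with sample size $m$ has no direct access to the data. It chooses functions $\phi\colon\Sph\times\R\to[0,1]$ adaptively. For each of them it receives an arbitrary number within $\max\{1/m,\sqrt{\pi(1-\pi)/m}\}$ of $\pi=\E\phi(\bu,y)$. This is the oracle $\mathrm{VSTAT}(m)$ of~\cite{FGRVX}. The running time is not restricted.

\begin{theorem}\label{thm:sq}
Let $d\geq7$ and $p=\lfloor(d-1)/2\rfloor$. For large $s$, every statistical query algorithm with sample size $m$ that satisfies~\eqref{eq:goal} makes at least $\frac1{10}\exp(s^{\delta/(2p)})$ queries.
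\end{theorem}

\subsection{Prisms with raised vertices}\label{subsec:prisms}
A product of $p$ polygons has few facets and many vertices. We raise the top of a prism over this product very slightly, and then cut it back along some of its faces. One inequality lowers all vertices of a face, and almost every direction sees the height of only one vertex.

In this subsection and in Lemma~\ref{lem:simulation}, $p$ is any integer with $3\leq p\leq(d-1)/2$. Let $G\subset\R^2$ be a regular polygon with vertices $\bg_1,\ldots,\bg_s$ on the unit circle, and let
\[
P_0=G^p\times[-1,1]^{d-2p}.
\]
The vertices of $G^p$ are the points $\bg_\bi=(\bg_{i_1},\ldots,\bg_{i_p})$ for $\bi\in[s]^p$. A \textbf{cylinder} is a set $F=\{\bi\in[s]^p\colon i_l=a_l\text{ for all }l\in J\}$, where $\emptyset\neq J\subseteq[p]$ and $a_l\in[s]$. With $\kappa=s^{-p-2}$ we associate to it the affine function
\[
\psi_F(\bx)=\kappa\sum_{l\in J}\bigl(1-\ip{\bg_{a_l}}{\bx_l}\bigr),\qquad\bx=(\bx_1,\ldots,\bx_p)\in(\R^2)^p .
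\]
This function is nonnegative on $G^p$ and vanishes at $\bg_\bi$ for $\bi\in F$. At all other vertices it is at least $\kappa(1-\cos(2\pi/s))\geq s^{-p-4}$.

Let $m\geq s^{3p+8}$ and $0<\rho\leq1$, and put
\begin{equation}\label{eq:eta}
\eta=\rho\sqrt{s^p/(2m)}\leq s^{-p-4}.
\end{equation}
For a family $\F$ of cylinders let $\psi=\min\{\eta,\min_{F\in\F}\psi_F\}$ and
\[
P_\F=\{(\bx,z)\colon\bx\in G^p,\ -1\leq z\leq1+\psi(\bx)\}\times[-1,1]^{d-2p-1}.
\]
This is a polytope with at most $ps+2d+|\F|$ facets, and $\frac12B\subseteq P_0\subseteq P_\F\subseteq dB$. Let $H=[s]^p\setminus\bigcup_{F\in\F}F$. By~\eqref{eq:eta} we have $\psi(\bg_\bi)=\eta\one_H(\bi)$, so $H$ is the set of raised vertices.

For a tuple $A=(A_1,\ldots,A_p)$ of subsets of $[s]$, let $P_A=P_\F$, where $\F$ consists of the cylinders $\{i_l=a\}$ with $a\notin A_l$. Then $H=A_1\times\cdots\times A_p$. We define $V_s$ to consist of the unit facet normals of $P_0$ and the unit normals of the $ps$ inequalities $z\leq1+\psi_F(\bx)$ with $F=\{i_l=a\}$. This set does not depend on $A$, $m$ or $\rho$, and $\K_d(V_s)$ contains $P_0$ and every $P_A$.

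For $\bu\in\Sph$ let $\bu_1,\ldots,\bu_p\in\R^2$ be its components along the polygons and $u_0$ its component along $z$. Let $\bi(\bu)$ index the vertex of $G^p$ that maximizes $\sum_l\ip{\bu_l}{\bx_l}$. By symmetry, $\bi(\bu)$ is uniform on $[s]^p$ and independent of $u_0$ when $\bu\sim\mu$.

\begin{lemma}\label{lem:prism}
For every $\F$ and almost every $\bu\in\Sph$,
\[
\eta\,(u_0)_+\one_H(\bi(\bu))\ \leq\ h_{P_\F}(\bu)-h_{P_0}(\bu)\ \leq\ \eta .
\]
The first inequality is an equality outside a set of measure at most $Cs^{-p-1}$ that does not depend on $\F$. Moreover,
\begin{equation}\label{eq:separation}
L(P_\F,P_0)\geq\frac{\rho^2|H|}{4dm}.
\end{equation}
\end{lemma}
\begin{proof}
With $\bi=\bi(\bu)$ we have
\begin{equation}\label{eq:difference}
h_{P_\F}(\bu)-h_{P_0}(\bu)=\max_{\bx\in G^p}\Bigl(\sum_l\ip{\bu_l}{\bx_l-\bg_{i_l}}+(u_0)_+\psi(\bx)\Bigr).
\end{equation}
The choice $\bx=\bg_\bi$ gives the lower bound. The upper bound holds because the sum is nonpositive.

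Call $\bu$ \emph{regular} if $|\ip{\bu_l}{\be}|\geq\kappa$ for all $l$ and all unit edge directions $\be$ of $G$. The other directions have measure at most $Cs\kappa=Cs^{-p-1}$. Let $\bu$ be regular. Every $\bx_l\in G$ equals $\bg_{i_l}+\alpha\be+\alpha'\be'$, where $\alpha,\alpha'\geq0$ and $\be,\be'$ are the unit edge directions leaving $\bg_{i_l}$. Therefore
\[
\ip{\bu_l}{\bx_l-\bg_{i_l}}\leq-\kappa(\alpha+\alpha')\leq-\kappa|\bx_l-\bg_{i_l}|.
\]
On the other hand, $\psi(\bx)\leq\psi(\bg_\bi)+\kappa\sum_l|\bx_l-\bg_{i_l}|$. So the maximum in~\eqref{eq:difference} is attained at $\bg_\bi$.

Finally, $\E(u_0)_+^2=1/(2d)$. The lower bound thus gives $L(P_\F,P_0)\geq\eta^2|H|/(2ds^p)$, which is~\eqref{eq:separation}.
\end{proof}

\subsection{Reduction from planted cliques}
For $H\subseteq[s]^p$, an \textbf{$H$-array} is a random array $(W_\bi)_{\bi\in[s]^p}$ of bits that equal $1$ on $H$ and are independent and uniform elsewhere. In this subsection $\rho=1/\log s$.

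\begin{lemma}\label{lem:simulation}
There is a randomized procedure, depending only on $d,p,s,m$ and running in time polynomial in $m$, that turns an array of bits into $m$ pairs $(\bu^{(t)},y^{(t)})$ with the following property. If the input is an $H$-array and $H$ is the set of raised vertices of $P_\F$, then the output is within total variation distance $o(1)$ of the data~\eqref{eq:model} for $P_\F$, uniformly in $\F$ as $s\to\infty$. If $H=\emptyset$, the same holds with $P_0$ in place of $P_\F$.
\end{lemma}
\begin{proof}
We first make the entries Gaussian, as in~\cite{MW,BBH}. Let $\gamma_a$ be the density of $\mathcal N(a,1)$. If $W_\bi=1$, draw $X_\bi$ from $\gamma_\rho$. If $W_\bi=0$, draw $X_\bi$ from the density proportional to $(2\gamma_0-\gamma_\rho)_+$. This is done by rejection sampling from $\gamma_0$. Each attempt succeeds with probability at least $1/2$, and we give up after $s$ attempts. For a uniform bit, the resulting law is within total variation distance
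\[
2^{-s}+\int(\gamma_\rho-2\gamma_0)_+\ \leq\ 2^{-s}+\int_{(\log2)/\rho}^\infty\gamma_\rho\ =\ o(s^{-p})
\]
of $\gamma_0$. Up to a total error of $o(1)$, the $X_\bi$ are thus independent with laws $\mathcal N(\rho\one_H(\bi),1)$.

Next draw $\bu^{(1)},\ldots,\bu^{(m)}$ from $\mu$. Let $I_\bi=\{t\colon\bi(\bu^{(t)})=\bi\}$, and let $\bc_\bi\in\R^{I_\bi}$ have the entries $\eta(u_0^{(t)})_+$. By the Chernoff bound, with probability $1-o(1)$ all sets $I_\bi$ have at most $2m/s^p$ elements. Then $|\bc_\bi|\leq\rho$ by~\eqref{eq:eta}, and we can define the $y^{(t)}$ by
\[
\bigl(y^{(t)}-h_{P_0}(\bu^{(t)})\bigr)_{t\in I_\bi}=\frac{X_\bi}{\rho}\,\bc_\bi+\mathbf z_\bi,\qquad
\mathbf z_\bi\sim\mathcal N\bigl(0,\mathrm{Id}-\rho^{-2}\bc_\bi\bc_\bi^{\mathsf T}\bigr),
\]
with independent $\mathbf z_\bi$. Given the directions, this vector has the law $\mathcal N(\one_H(\bi)\bc_\bi,\mathrm{Id})$. So we have produced data of the form~\eqref{eq:model} with $h_P$ replaced by
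\[
f_H(\bu)=h_{P_0}(\bu)+\eta(u_0)_+\one_H(\bi(\bu)).
\]
For $H=\emptyset$ this is $h_{P_0}$. In general, by Lemma~\ref{lem:prism}, the Kullback--Leibler divergence between these data and the data for $P_\F$ is
\[
\frac m2\int(h_{P_\F}-f_H)^2d\mu\leq Cm\eta^2s^{-p-1}\leq\frac Cs .
\]
Pinsker's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hpc}]
Suppose that such an estimator exists. We construct a test for a planted clique of size $q=\lceil r^{1/2-\delta/(2p)}\rceil$. Let $s=\lfloor r/p\rfloor$, and note that $m=n^M\geq s^{3p+8}$. Fix $p$ disjoint sets of $s$ vertices of the hypergraph, each identified with $[s]$. Let $W_\bi$ record whether the hyperedge with vertex $i_l$ in the $l$-th set is present.

Without a planted clique this is an $\emptyset$-array. Given a planted clique that meets the $l$-th set in $A_l$, it is an $H$-array for $H=A_1\times\cdots\times A_p$. With probability $1-o(1)$ all $A_l$ have at least $q/(2p)$ elements, and then $|H|\geq cn^{p/2-\delta/2}$. Put $\epsilon^2=n^{p/2-\delta}/m$. By~\eqref{eq:separation}, $L(P_A,P_0)\geq25\epsilon^2$ for large $s$.

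We apply Lemma~\ref{lem:simulation} and run the estimator on the output. Consider the metric
\[
D(P,P')=\Bigl(\int\min\{1,(h_P-h_{P'})^2\}\,d\mu\Bigr)^{1/2}.
\]
We have $D^2\leq L$, with equality for the pair $(P_A,P_0)$. With probability at least $9/10-o(1)$, therefore, $D(\hat P,P_0)\leq\epsilon$ if there is no planted clique, and $D(\hat P,P_0)\geq4\epsilon$ if there is one. An average over $m^3$ new random directions determines $D(\hat P,P_0)^2$ up to $1/m\leq\epsilon^2$ with probability $1-o(1)$. We report a clique if this average exceeds $4\epsilon^2$. The test runs in time polynomial in $r$, and its error probabilities sum to at most $1/5+o(1)$. This contradicts $\mathrm{HPC}_p$.
\end{proof}

If the facet directions may depend on the clique, a vertex of a graph can be encoded by several polygons.

\begin{proof}[Proof of Theorem~\ref{thm:pc}]
Let $p=2p'$. Consider a graph on $r$ vertices and the clique size $q=\lceil r^{1/2-\delta'}\rceil$, where $\delta'>0$ is small. Let $s=\lfloor(r/2)^{1/p'}\rfloor$ and fix two disjoint vertex sets, each identified with $[s]^{p'}$. The edges between them form an array indexed by $[s]^p$. If a planted clique meets the two sets in $A$ and $A'$, this is an $H$-array for $H=A\times A'$. With probability $1-o(1)$ both $A$ and $A'$ have between $q/3$ and $q$ elements.

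Each word in $[s]^{p'}\setminus A$ has a shortest prefix that is not a prefix of a word in $A$. There are at most $p'qs$ such prefixes, and each of them defines a cylinder disjoint from $H$. The same holds for $A'$. So the complement of $H$ is the union of a family $\F$ of at most $pqs$ cylinders. Hence $P_0$ and $P_\F$ lie in $\K_d(n)$ for $n=pqs+ps+2d$.

Now $|H|\geq q^2/9$, and as $r\to\infty$,
\[
\frac{\log q^2}{\log n}\longrightarrow\frac{1-2\delta'}{1/2-\delta'+1/p'} .
\]
For small $\delta'$ this limit exceeds $2p'/(p'+2)-\delta/2$. With $\epsilon^2=n^{2p'/(p'+2)-\delta}/m$ we again obtain $L(P_\F,P_0)\geq25\epsilon^2$ from~\eqref{eq:separation}. The test from the previous proof then contradicts $\mathrm{HPC}_2$.
\end{proof}

\subsection{Statistical queries}
The last lower bound uses the same polytopes with a smaller value of $\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:sq}]
Let $t=\lceil s^{\delta/(2p)}\rceil$ and $\rho^2=1/(8t^p)$. Let $A_1,\ldots,A_p$ be independent uniformly random subsets of $[s]$ of size $q=\lfloor\sqrt s\rfloor$. By~\eqref{eq:separation}, $L(P_A,P_0)\geq cs^{p/2-\delta/2}/m$. So for large $s$ no output has loss at most $n^{p/2-\delta}/m$ for both $P_0$ and $P_A$.

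Let $\E_0$ denote the expectation over one observation from $P_0$, and let $\Lambda_A$ be the likelihood ratio of one observation from $P_A$ with respect to $P_0$. Put $f_A=h_{P_A}-h_{P_0}$. For two tuples $A,A'$, Lemma~\ref{lem:prism} and~\eqref{eq:eta} give
\begin{align*}
\chi(A,A'):=\E_0\bigl[(\Lambda_A-1)(\Lambda_{A'}-1)\bigr]&=\int\bigl(e^{f_Af_{A'}}-1\bigr)d\mu\\
&\leq2\int f_Af_{A'}\,d\mu\leq\frac{\rho^2}{m}\Bigl(\prod_l|A_l\cap A'_l|+\frac Cs\Bigr).
\end{align*}
For independent tuples, $|A_l\cap A'_l|\geq t$ has probability at most $\binom qt(q/s)^t\leq1/t!$. Thus for large $s$ we have $\chi\leq1/(8m)$ except with probability $p/t!$, and $\chi\leq s^p/m$ always.

Fix a query $\phi$, with mean $\pi_0$ and variance $\sigma^2$ under $P_0$ and mean $\pi_A$ under $P_A$. Call $A$ \emph{exposed} if $\pi_0$ is not an admissible answer for $P_A$. In that case $\sigma>0$, and $\Delta=|\pi_A-\pi_0|$ satisfies
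\[
\sigma^2\leq\pi_0(1-\pi_0)\leq\pi_A(1-\pi_A)+\Delta\leq2m\Delta^2 .
\]
Let $\mathcal A$ be the set of exposed tuples for which $\pi_A-\pi_0$ has a given sign, and suppose that it has probability $\zeta>0$. We average the identity $\pi_A-\pi_0=\E_0[(\phi-\pi_0)(\Lambda_A-1)]$ over $\mathcal A$ and apply the Cauchy--Schwarz inequality. This yields
\[
\frac1{2m}\leq\E\bigl[\chi(A,A')\mid A,A'\in\mathcal A\bigr]\leq\frac1{8m}+\frac{p\,s^p}{m\,t!\,\zeta^2}.
\]
Hence $\zeta^2\leq3ps^p/t!$, and for large $s$ a query exposes $A$ with probability at most $2e^{-t}$.

Consider an algorithm that satisfies~\eqref{eq:goal} with at most $e^t/10$ queries, and answer every query with $\pi_0$. These answers are admissible for $P_0$, so the output has loss at most $n^{p/2-\delta}/m$ for $P_0$ with probability at least $9/10$. The queries in this run are independent of $A$, so all answers are admissible for $P_A$ with probability at least $4/5$. Against the oracle for $P_A$ that answers $\pi_0$ whenever it may, the algorithm therefore fails with probability at least $7/10$ on average over $A$. This contradicts~\eqref{eq:goal}.
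\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that a deformation cone can be selected from the data in polynomial time. For $d\leq3$ this costs at most a logarithmic factor over the rate $n/m$. For large $d$ it costs a factor $n^{d/4+O(1)}$, and this factor is necessary for statistical query algorithms and, under $\mathrm{HPC}_p$, for all efficient algorithms.

Several questions remain. The two sides of~\eqref{eq:main} differ by $1$ in odd and by $3/2$ in even dimension. We do not know the exact exponent, nor whether there is a gap for $d=4,5,6$. If the facet directions are unknown, Theorem~\ref{thm:hpc} and Proposition~\ref{prop:outer} only place the exponent between about $d/4$ and $d/2$. Theorem~\ref{thm:upper} uses that $P$ contains a fixed ball, and we do not know whether thin polytopes are harder. The sets $V_s$ contain directions at polynomially small angles, so well separated directions may be easier. Finally, our estimators take time $m^{O(d^2)}$, and it would be useful to have practical versions of them in dimension three.

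\end{document}
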